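\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sss}{\mathsf{start}}
\newcommand{\ttt}{\mathsf{goal}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
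\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\opt}{\mathsf{opt}}
\DeclareMathOperator{\solo}{\mathsf{solo}}
\DeclareMathOperator{\cube}{\mathsf{cube}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polyloglog}{polyloglog}
\newcommand{\SCR}{\textup{\textsc{Set Cover Reconfiguration}}}
\newcommand{\MSCR}{\textup{\textsc{Minmax Set Cover Reconfiguration}}}
\newcommand{\MDSR}{\textup{\textsc{Minmax Dominating Set Reconfiguration}}}
\newcommand{\MHVR}{\textup{\textsc{Minmax Hypergraph Vertex Cover Reconfiguration}}}
\newcommand{\Gap}[1]{\textup{\textsc{Gap}}$[#1]$}

\title{Tight Second-Order PSPACE-hardness of\\ Approximating Set Cover Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{empty}

\begin{abstract}\noindent
\MSCR{} asks for a way to turn one cover of an $N$-element universe into another, inserting or deleting one set at a time, so that the largest cover met on the way is as small as possible.
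Ito et al.\ (Theor.\ Comput.\ Sci., 2011)~\cite{IDH11} gave a $2$-factor approximation, and Hirahara and Ohsaka (ICALP 2024)~\cite{HO24a} showed that a factor of $2-\frac{1}{\polyloglog N}$ is $\PSPACE$-hard.
We determine the exponent of the second-order term.
For every constant $\epsilon>0$, the problem is $\PSPACE$-hard to approximate within a factor of $2-N^{-1/2+\epsilon}$, whereas a factor of $2-\frac{1}{\sqrt{2N}}$ can be achieved in polynomial time.
Both statements also hold for \MDSR{} on $N$-vertex graphs.
In the hard instances the two given covers have size $k$, and the task is to decide whether $k+1$ sets suffice or more than $2k-k^{\epsilon}$ are needed.
With a positive constant in place of $k^\epsilon$, this task becomes $\NP$-complete.
The reduction attaches polynomial fingerprints to a probabilistically checkable reconfiguration proof and verifies them by exact list decoding.
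\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

\subsection{Background}

A reconfiguration problem specifies two feasible solutions of a combinatorial problem and asks whether small changes can lead from one to the other without losing feasibility; see the surveys \cite{vdH13,Nis18}.
In \SCR{} \cite{IDH11}, the solutions are the covers of a universe $\cU$ by members of a family $\cF$, and a change inserts or deletes one set.
For two covers $\cC^\sss$ and $\cC^\ttt$ of size $k$, deciding whether they can be joined through covers of size at most $k+1$ is $\PSPACE$-complete.
The optimization version, \MSCR{}, permits covers of any size and minimizes the size of the largest one used.

One can always pass through $\cC^\sss\cup\cC^\ttt$, which has at most $2k$ sets.
This is the $2$-factor approximation of Ito, Demaine, Harvey, Papadimitriou, Sideri, Uehara, and Uno \cite{IDH11}.
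Successive results have shown that the constant $2$ is the right one.
Ohsaka \cite{Ohs24} obtained $\PSPACE$-hardness for the factor $1.0029$, under a hypothesis that has since been proved \cite{HO24b,GKMRW25}.
Karthik C.~S.\ and Manurangsi obtained $\NP$-hardness for every constant factor below $2$ (see the merged paper \cite{GKMRW25}).
Hirahara and Ohsaka \cite{HO24a} then proved $\PSPACE$-hardness for the factor $2-\frac{1}{\polyloglog N}$, where $N=|\cU|$.
To our knowledge this is still the strongest bound.

These results do not say how much can be saved over the union.
They are consistent with a polynomial-time algorithm of factor $2-\frac{1}{\log N}$, and also with hardness of the factor $2-N^{-0.9}$.
This paper asks: \emph{How far below $2$ can one go before the problem becomes $\PSPACE$-hard?}

\subsection{Our Results}

The answer is $N^{-1/2}$, up to an arbitrarily small change in the exponent.
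We begin with the hardness result, which strengthens \cite[Theorem~1.1]{HO24a}.

\begin{theorem}[informal; see Theorems~\ref{thm:gap} and~\ref{thm:ratio}]\label{intro:hard}
Fix $\epsilon\in(0,\frac12)$.
Given $m$ subsets of an $N$-element universe and two minimum covers of size $k$, where $N+m\le k^{2+\epsilon}$, telling the following two cases apart is $\PSPACE$-complete:
\begin{itemize}
\item \textup{(Completeness)} The two covers can be joined using at most $k+1$ sets at any time.
\item \textup{(Soundness)} Any way of joining them uses more than $2k-k^{\epsilon}$ sets at some time.
\end{itemize}
Consequently, approximating \MSCR{} within a factor of $2-N^{-1/2+\epsilon}$, or of $2-m^{-1/2+\epsilon}$, is $\PSPACE$-hard.
\end{theorem}

Since the theorem controls $N$ and $m$ simultaneously, the exponent survives the passage to graphs.

\begin{corollary}[see Section~\ref{sec:dom}]\label{intro:dom}
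For every $\epsilon\in(0,\frac12)$, approximating \MDSR{} on $N$-vertex graphs within a factor of $2-N^{-1/2+\epsilon}$ is $\PSPACE$-hard.
The same holds for \MHVR{} on $N$-vertex hypergraphs of unrestricted rank.
\end{corollary}

Our second result shows that the exponent $\frac12$ is optimal for set covers and dominating sets, unless $\mathsf{P}=\PSPACE$.

\begin{theorem}[informal; see Theorem~\ref{thm:alg}]\label{intro:alg}
\MSCR{} and \MDSR{} have deterministic polynomial-time algorithms of factor $2-\frac{1}{\sqrt{2N}}$.
\end{theorem}

The remaining parameters of Theorem~\ref{intro:hard} are limited by the existence of short reconfiguration sequences.

\begin{theorem}[informal; see Theorems~\ref{thm:short} and~\ref{thm:npc}]\label{intro:np}
The following hold for \MSCR{}.
\begin{itemize}
\item Approximation within a factor of $2-\frac{1}{\sqrt{8m}}$ is in $\NP$.
\item If each element lies in at most $r$ sets, approximation within a factor of $2-\frac{1}{4r^2}$ is in $\NP$.
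\item Telling $k+1$ from more than $2k-d$ takes nondeterministic time $m^{O(d)}\poly(N)$, and it is $\NP$-complete for every constant integer $d\ge1$.
\end{itemize}
\end{theorem}

Thus the exponent of $m$ is optimal unless $\NP=\PSPACE$.
The term $k^\epsilon$ cannot be lowered to $k^{o(1)}$ unless $\PSPACE$ has nondeterministic subexponential-time algorithms.
The case $d=1$ says that beating the bound $2k$ by a single set is $\NP$-hard, even when $k+1$ sets suffice.

Hirahara and Ohsaka \cite[Theorem~1.3]{HO24a} also prove $\PSPACE$-hardness of the factor $2-\epsilon$ for vertex covers of $\poly(\epsilon^{-1})$-uniform hypergraphs.
We do not improve that result for constant uniformity.
The second item shows that uniformity $\Omega(\epsilon^{-1/2})$ is necessary for it unless $\NP=\PSPACE$; the exact exponent remains open.

\subsection{Proof Overview}

We outline the proof of Theorem~\ref{intro:hard}.
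As in \cite{HO24a}, the starting point is a probabilistically checkable reconfiguration proof (PCRP), to which we apply a reduction in the style of FGLSS \cite{FGLSS96}.
There are $k$ vertices, each with its own supply of labels, and every label becomes a set.
A label records a local view of a proof $\pi\in\zo^n$.
A cover must give every vertex at least one label.
Hence a cover with at most $2k-K$ sets has at least $K$ \emph{solo} vertices, which hold exactly one label.
Soundness is proved by decoding a proof from the solo vertices.

In \cite{HO24a} the universe is exponential in the number of labels per vertex, which restricts the gap.
A smaller gadget alone does not reach the exponent $\frac12$.
We need to decode from only $k^\epsilon$ solo vertices, while allowing about $k$ labels per vertex and about $k^2$ elements in total.
Repeating the verifier until its error is near $1/k$ gives $k^{C}$ labels per vertex, where $C$ depends on the constants of the PCRP.
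We avoid this loss in three steps.
\begin{enumerate}
\item \emph{Fingerprints.}
View $\pi$ as a polynomial $p_\pi$ over a field $\F$ of size $Q\gg n$.
The vertices are the tuples $(z_1,\dots,z_h)\in\F^h$, so $k=Q^h$, and a label contains the fingerprint $(p_\pi(z_1),\dots,p_\pi(z_h))$.
A fingerprint takes only $k$ values, and two different proofs share it at no more than $n^h$ vertices.
Everything else in the construction costs a factor $Q^{O(1)}$ with an exponent independent of $h$.
For large $h$, that factor is at most $k^\epsilon$.

\item \emph{Many solo vertices.}
If a $Q^{-O(1)}$ fraction of the vertices are solo, the fingerprints are not needed.
Each label also answers $O(\log Q)$ tests of the verifier, and the solo vertices together answer half of all tests.

\item \emph{Few solo vertices.}
Otherwise almost every vertex holds exactly two labels, because each third label must be paid for by a solo vertex.
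We can then find a block of vertices that supplies a short list of views for \emph{every} constant-size set of variables.
Such lists can be decoded without error, by an argument in the spirit of Barto and Kozik \cite{BK22}.
This yields at most four proofs, with correctly computed fingerprints, that account for all the solo vertices.
The fingerprints then select one proof from this list, up to a single bit.
\end{enumerate}
To let the proof change, a label may hold the views of two proofs that differ in one bit.
This is a form of the alphabet squaring trick of \cite{Ohs23,Ohs24,HO24a}.
Squaring the number of labels would spoil the exponent, but our views are linear in $\pi$.
The second view is therefore determined by the first and by the index of the flipped bit.

\subsection{Related Work}

The PCRP theorem is due to Hirahara and Ohsaka \cite{HO24b}, and independently to Karthik C.~S.\ and Manurangsi (see \cite{GKMRW25}).
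It confirms the Reconfiguration Inapproximability Hypothesis of Ohsaka \cite{Ohs23}.
The accounting by solo vertices comes from \cite{GKMRW25,HO24a}, and the encoding of labels as sets goes back to Lund and Yannakakis \cite{LY94}.
Our Lemma~\ref{lem:global} is a variant of the combinatorial gap theorem of Barto and Kozik \cite{BK22}, which Guruswami, Ren, and Sandeep \cite{GRS24} developed further for parameterized problems.
We give a short proof of the form we need, whose constants do not depend on the alphabet.

Hirahara and Ohsaka \cite{HO26} recently found the $\PSPACE$-hardness threshold of \textsc{Maxmin $q$-CSP Reconfiguration}.
They show that it is optimal by constructing polynomial-length sequences, which place weaker approximations in $\NP$.
Theorem~\ref{intro:np} follows this way of certifying optimality.
Hoang, Ohsaka, Saito, and Tamura \cite{HOST26} give algorithms and hardness results for the maximization version of \textsc{Independent Set Reconfiguration}.
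Our algorithm uses an elementary bound on balanced independent sets (biholes) in bipartite graphs, a subject studied in \cite{ASSW20,EMR20}.

\section{Preliminaries}

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base $2$.
The restriction of a function $a$ to a set $S$ is $a|_S$, and for a set $\Lambda$ of functions we put $\Lambda|_S=\{a|_S : a\in\Lambda\}$.
Hamming distance is denoted by $\Delta$.
For $i\in[n]$, let $e_i\in\zo^n$ be the $i$th unit vector, and let $e_0=0^n$.

\subsection{Reconfiguration Problems on Set Systems}

Let $\cF$ be an indexed family of $m$ subsets of a universe $\cU$ of size $N\ge 2$.
A \emph{cover} is a subfamily with union $\cU$.
A \emph{reconfiguration sequence} is a sequence of covers in which consecutive members differ in at most one set.
Its \emph{peak} is the size of its largest member.

\begin{problem}[\MSCR]
Given $(\cU,\cF)$ and covers $\cC^\sss\ne\cC^\ttt$, find a reconfiguration sequence from $\cC^\sss$ to $\cC^\ttt$ of least peak.
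\end{problem}

We denote the least peak by $\opt$.
The objective in \cite{HO24a} is divided by one plus the size of a minimum cover, which does not affect approximation factors.
For $1\le d\le k-1$, the promise problem \Gap{d} \SCR{} concerns instances with $|\cC^\sss|=|\cC^\ttt|=k$, and asks whether $\opt\le k+1$ or $\opt>2k-d$.
It lies in $\PSPACE$ by Savitch's theorem.
We say that \emph{approximation within a factor of $\alpha$ is in $\NP$} if, given a number $c$, a nondeterministic polynomial-time algorithm can accept when $\opt\le c$ and reject when $\opt>\alpha c$.

\MDSR{} is the special case in which $\cU$ is the vertex set of a graph and $\cF$ consists of the closed neighborhoods.
\MHVR{} is the general problem with the sets read as vertices and the elements read as hyperedges.

\subsection{Probabilistically Checkable Reconfiguration Proof Systems}

We describe a verifier by listing one \emph{test} for each of its random strings.
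A test is a predicate on at most $q$ specified bits of a proof $\pi\in\zo^n$.
A proof is \emph{valid} if it passes all the tests, and \emph{passable} if it passes at least half of them.
A \emph{path} is a sequence of proofs in which consecutive members are at distance at most $1$.

\begin{theorem}[PCRP theorem \cite{HO24b}, in the form quoted in \cite{HO24a}]\label{thm:pcrp}
For every $L\in\PSPACE$ there are a constant $q$ and a polynomial-time algorithm that maps an input $x$ to a list of $\mu$ tests, where $\mu$ is a power of two, and to proofs $\pi^\sss,\pi^\ttt\in\zo^n$, such that:
\begin{itemize}
\item \textup{(Completeness)} If $x\in L$, a path of valid proofs joins $\pi^\sss$ to $\pi^\ttt$.
\item \textup{(Soundness)} If $x\notin L$, no path of passable proofs joins $\pi^\sss$ to $\pi^\ttt$.
\end{itemize}
\end{theorem}

We may assume that $q\ge4$ and that both $\pi^\sss$ and $\pi^\ttt$ are valid.
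Indeed, if one of them is invalid then $x\notin L$, and we substitute the system with the single test $\pi_1=\pi_2$ and the endpoints $00$ and $11$.
By repeating all tests equally often and appending unread bits, we may also assume that $\mu\ge4$ is a power of four and that $n\ge\max\{\mu,16\}$.

\subsection{Expander Graphs}

A regular multigraph is an \emph{$\alpha$-expander} if its normalized adjacency matrix has norm at most $\alpha$ on the vectors orthogonal to the all-ones vector.
The $8$-regular graphs of Gabber and Galil on $\mathbb{Z}_a^2$ have this property with $\alpha=5\sqrt2/8<0.9$.
Taking their powers gives the first of the following two facts.

\begin{lemma}[\cite{GG81}; {\cite[Theorem~8.2]{HLW06}}]\label{lem:gg}
For every perfect square $\nu$ and every $j\ge1$, an $8^j$-regular $0.9^j$-expander on $\nu$ vertices can be constructed in time $\poly(\nu,8^j)$.
\end{lemma}

\begin{lemma}[\cite{AFWZ95}; {\cite[Theorem~3.6]{HLW06}}]\label{lem:walk}
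In an $\alpha$-expander, a $\sigma$-step random walk from a uniform starting vertex stays inside a given set of density $\beta$ with probability at most $(\beta+\alpha)^\sigma$.
\end{lemma}

\section{FGLSS Reduction with Fingerprints}

This section proves the gap version of Theorem~\ref{intro:hard}.
Section~\ref{sec:global} contains the list decoding lemma.
Section~\ref{sec:red} gives the reduction and derives its correctness from three decoding claims, which are proved in Section~\ref{sec:dec}.

\subsection{From Short Local Lists to a Global Assignment}\label{sec:global}

\begin{lemma}\label{lem:global}
For all integers $c,s\ge1$ there is an integer $t=t(c,s)\ge s$ with the following property.
Let $\cX$ and $\Sigma$ be finite sets.
Suppose that each $S\subseteq\cX$ with $|S|\le t$ has a list $\Lambda(S)\subseteq\Sigma^S$ with $1\le|\Lambda(S)|\le c$, and that $\Lambda(S)|_{S'}\subseteq\Lambda(S')$ whenever $S'\subseteq S$.
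Then some $\phi\in\Sigma^{\cX}$ satisfies $\phi|_S\in\Lambda(S)$ for all $S$ with $|S|\le s$.
\end{lemma}

\begin{proof}
We use induction on $c$.
For $c=1$, take $t=s$ and let $\phi(x)$ be the value given by $\Lambda(\{x\})$.
For $c\ge2$, put $t'=t(c-1,s)$ and $t=t'+2^{t'}s$.

Suppose first that there is a set $U$ with $|U|\le t'$ such that $\Lambda(U\cup S)|_U$ has $c$ members for every $S$ with $|S|\le s$.
Since all lists have at most $c$ members, each restriction map $\Lambda(U\cup S)\to\Lambda(U)$ is a bijection.
Fix $a\in\Lambda(U)$, and let $a_S$ be its unique extension in $\Lambda(U\cup S)$.
By uniqueness, $a_S$ extends $a_{\{x\}}$ for every $x\in S$.
Hence the assignment $\phi(x)=a_{\{x\}}(x)$ satisfies $\phi|_S=a_S|_S\in\Lambda(S)$.

Otherwise, every $U$ with $|U|\le t'$ has a set $S_U$ with $|S_U|\le s$ such that $\Lambda(U\cup S_U)|_U$ has at most $c-1$ members.
Define
\[
\overline U=U\cup\bigcup_{U'\subseteq U}S_{U'}
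\qquad\text{and}\qquad
\Lambda'(U)=\Lambda(\overline U)|_U .
\]
This is well defined because $|\overline U|\le t$.
The list $\Lambda'(U)$ is nonempty and contained in $\Lambda(U\cup S_U)|_U$, so it has at most $c-1$ members.
The lists $\Lambda'$ are closed under restriction, since $U'\subseteq U$ implies $\overline{U'}\subseteq\overline U$.
The induction hypothesis gives $\phi$ with $\phi|_S\in\Lambda'(S)\subseteq\Lambda(S)$ whenever $|S|\le s$.
\end{proof}

\subsection{PSPACE-hardness of Gap Set Cover Reconfiguration}\label{sec:red}

\begin{theorem}\label{thm:gap}
For every constant $\epsilon\in(0,\frac12)$, \Gap{k^\epsilon} \SCR{} is $\PSPACE$-complete.
This holds even if $N+m\le k^{2+\epsilon}$, $k^\epsilon\ge3$, and $\cC^\sss$ and $\cC^\ttt$ are minimum covers.
\end{theorem}

\paragraph{Parameters.}
Fix a $\PSPACE$-complete language $L$, and apply Theorem~\ref{thm:pcrp} to an input $x$.
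Let $t=t(4,q)$ be the constant of Lemma~\ref{lem:global}.
Let $h>126(2t+1)$ be an integer constant, to be chosen later in terms of $\epsilon$.
Let $Q$ be the least power of four with $Q\ge n^h$, and let $\F$ be the field with $Q$ elements.
Set
\[
k=Q^h,\qquad W=Q^{2t},\qquad \theta=\frac{k}{8W},\qquad K=Q^3,\qquad \gamma=n^{h+1}.
\]
Since $n^{h+3}\le Q^2$ and $Q\ge100$, we have
\begin{equation}\label{eq:par}
100\,n^2\gamma\le K\le\theta .
\end{equation}
\emph{Throughout this section, the exponent in $Q^{O(1)}$ depends only on $q$, and not on $h$.}

\paragraph{Variables.}
Let $\cX$ consist of variables $x_i$ for $i\in[n]$ and $y_{z,i}$ for $z\in\F$, $i\in[n]$.
All of them range over $\F$.
The \emph{local constraints} are:
\begin{itemize}
\item $x_i\in\zo$ for each $i\in[n]$;
\item $y_{z,1}=x_1$ and $y_{z,i}=y_{z,i-1}+z^{i-1}x_i$ for each $z\in\F$ and $2\le i\le n$;
\item each of the $\mu$ tests, applied to the corresponding variables $x_i$.
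\end{itemize}
Each involves at most $q$ variables.
For $\pi\in\zo^n$, let $\Phi(\pi)\in\F^{\cX}$ be the unique assignment that has $x_i=\pi_i$ for all $i$ and satisfies the equations in the second item.
It gives $y_{z,n}$ the value $p_\pi(z)$, where $p_\pi(z)=\sum_{i=1}^n\pi_iz^{i-1}$.
The assignments that satisfy all local constraints are exactly the $\Phi(\pi)$ with $\pi$ valid.
Because $\F$ has characteristic two, $\Phi(\pi\oplus\pi')=\Phi(\pi)+\Phi(\pi')$.

\paragraph{Vertices.}
Let $\cV=\F^h$, so that $|\cV|=k$.
Partition $\cV$ arbitrarily into \emph{blocks} of size $W$.
Since $|\cX|=n(Q+1)<Q^2$, at most $W$ subsets of $\cX$ have size at most $t$.
In each block $B$ we can therefore choose distinct vertices $w(B,S)$, one for each $S\subseteq\cX$ with $|S|\le t$.

\begin{claim}\label{clm:exp}
In time $\poly(k)$, each $v\in\cV$ can be given a set $\Gamma(v)$ of $Q^{O(1)}$ blocks and a set $\cT(v)$ of at most $3\log(8W)+1$ tests, so that for every $X\subseteq\cV$:
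\begin{enumerate}
\item[\textup{(a)}] if $|X|\le4\theta$, then $\bigl|\bigcup_{v\in X}\Gamma(v)\bigr|\ge|X|$;
\item[\textup{(b)}] if $|X|\ge\theta$, then $\bigl|\bigcup_{v\in X}\cT(v)\bigr|\ge\mu/2$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Apply Lemma~\ref{lem:gg} on $\cV$ with $j=4\log(2W)$.
The degree is $(2W)^{12}$, and the expansion parameter satisfies $\alpha^2\le0.81^j\le\frac1{2W}$.
Let $\Gamma(v)$ be the set of blocks that contain a neighbor of $v$.
Let $M$ be the normalized adjacency matrix.
If $|X|\le4\theta=\frac{k}{2W}$, then
\[
\|M\mathbf 1_X\|_2^2\le\frac{|X|^2}{k}+\alpha^2|X|\le\frac{|X|}{W}.
\]
The entries of $M\mathbf 1_X$ sum to $|X|$, so by Cauchy--Schwarz at least $W|X|$ of them are nonzero.
Thus the neighbors of $X$ meet at least $|X|$ blocks.

(b) Apply Lemma~\ref{lem:gg} on the $\mu$ tests with $j=14$, which gives a $\frac14$-expander.
Put $\sigma=3\log(8W)$.
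The number of $\sigma$-step walks is $\mu\cdot8^{14\sigma}=\mu(8W)^{126}\le Q^{1+126(2t+1)}\le k$.
It is a power of two, so it divides $k$.
Assign each walk to equally many vertices, and let $\cT(v)$ be the set of tests visited by the walk of $v$.
If the sets $\cT(v)$ with $v\in X$ contain fewer than $\mu/2$ tests in total, then Lemma~\ref{lem:walk} gives $|X|/k\le(3/4)^\sigma<\frac1{8W}$, that is, $|X|<\theta$.
\end{proof}

\paragraph{Labels.}
The \emph{scope} $J_v\subseteq\cX$ of a vertex $v=(z_1,\dots,z_h)$ consists of
\begin{itemize}
\item the fingerprint variables $y_{z_1,n},\dots,y_{z_h,n}$;
\item the variables read by the tests in $\cT(v)$;
\item the variables in $S$, if $v=w(B,S)$ for some $B$ and $S$.
\end{itemize}
A \emph{label} of $v$ is a set of one or two assignments of the form
\[
\lambda=\bigl\{a,\ a+\Phi(e_i)|_{J_v}\bigr\},\qquad a\in\F^{J_v},\quad 0\le i\le n,
\]
all of whose members satisfy every local constraint with variables inside $J_v$.
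A proof $\pi$ \emph{fits} $\lambda$ if $\Phi(\pi)|_{J_v}\in\lambda$.
The variables read by tests must be Boolean, so the number of labels of $v$ is at most
\begin{equation}\label{eq:labels}
(n+1)\cdot Q^{h+t}\cdot2^{q(3\log(8W)+1)}=k\cdot Q^{O(1)}.
\end{equation}

\paragraph{Reduction.}
A \emph{check} is a pair $(Z,S)$, with $Z\subseteq\cV$ and $S\subseteq\cX$, of one of the following two kinds.
In both, $u$ and $v$ range over all of $\cV$.
\begin{enumerate}
\item[(C1)] $Z=\{u,v\}$ and $S=\{x_i\}$, where $i\in[n]$.
\item[(C2)] $Z=\{u,v\}\cup\{w(B,S') : S'\subseteq S\}$, where $B\in\Gamma(u)$ and $|S|\le t$.
\end{enumerate}
An \emph{obstruction} for $(Z,S)$ is a tuple $(A_v)_{v\in Z}$ of sets $A_v\subseteq\F^{S\cap J_v}$ with $|A_v|\le4$, such that no $a\in\F^S$ has $a|_{S\cap J_v}\in A_v$ for all $v\in Z$.

\begin{framed}
\noindent\textbf{The set system $(\cU,\cF)$.}
The family $\cF$ has one set $F_{v,\lambda}$ for each vertex $v$ and each label $\lambda$ of $v$.
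Fix a cyclic order on $\cV$.
The universe has three kinds of elements.
\begin{enumerate}
\item For each $v\in\cV$, an element that lies in exactly the sets $F_{v,\lambda}$ of this vertex.
\item For each check $(Z,S)$ and each of its obstructions $(A_v)_{v\in Z}$, an element that lies in $F_{v,\lambda}$ if and only if $v\in Z$ and $\lambda|_{S\cap J_v}\not\subseteq A_v$.
\item For each pair $(v,\lambda)$, an element that lies in $F_{v,\lambda}$ and in all the sets of the successor of $v$.
\end{enumerate}
\end{framed}

\noindent
Elements of the third kind only serve to make the sets pairwise distinct.
They are covered whenever those of the first kind are.

By \eqref{eq:labels}, we have $m\le k^2Q^{O(1)}$.
There are $k^2Q^{O(1)}$ checks, and each has at most $(Q^t+1)^{4(2^t+2)}=Q^{O(1)}$ obstructions.
Hence $N+m\le k^2Q^{c}$ for a constant $c$ that depends only on $q$.
We now fix $h$ large enough that also $h\ge\max\{c,3\}/\epsilon$.
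Then
\begin{equation}\label{eq:size}
N+m\le k^{2+\epsilon}\qquad\text{and}\qquad 3\le K\le k^\epsilon .
\end{equation}
Since $Q<4n^h$ and $h$ is constant, the construction takes polynomial time.

We identify a subfamily of $\cF$ with a \emph{multi-assignment} $f$, which gives each vertex $v$ a set $f(v)$ of labels.
Its size is $\|f\|=\sum_v|f(v)|$.
Let $\Omega_f(v)\subseteq\F^{J_v}$ be the union of the labels in $f(v)$.
An assignment $a\in\F^S$ is \emph{compatible with $v$} if $a|_{S\cap J_v}\in\Omega_f(v)|_{S\cap J_v}$.

\begin{claim}\label{clm:gadget}
Let $f$ be a multi-assignment.
\begin{enumerate}
\item[\textup{(a)}] If a single proof $\pi$ fits a label in $f(v)$ for every $v\in\cV$, then $f$ is a cover.
\item[\textup{(b)}] If $f$ is a cover, then every $f(v)$ is nonempty.
Moreover, if $(Z,S)$ is a check and $|f(v)|\le2$ for all $v\in Z$, then some $a\in\F^S$ is compatible with every $v\in Z$.
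\end{enumerate}
\end{claim}

\begin{proof}
(a) Elements of the first and third kinds are covered because no $f(v)$ is empty.
For an obstruction $(A_v)_{v\in Z}$ of a check $(Z,S)$, some $v\in Z$ has $\Phi(\pi)|_{S\cap J_v}\notin A_v$.
The label in $f(v)$ that $\pi$ fits then covers the corresponding element.

(b) The elements of the first kind force $f(v)\ne\emptyset$.
For $v\in Z$, the set $A_v=\Omega_f(v)|_{S\cap J_v}$ has at most four members.
If no compatible $a$ existed, these sets would form an obstruction whose element is not covered by $f$.
\end{proof}

For a valid proof $\pi$, let $f_\pi$ give each vertex $v$ the single label $\{\Phi(\pi)|_{J_v}\}$.
By Claim~\ref{clm:gadget}, it is a minimum cover, of size $k$.
The reduction outputs $(\cU,\cF)$ together with $\cC^\sss=f_{\pi^\sss}$ and $\cC^\ttt=f_{\pi^\ttt}$.
(If $\pi^\sss=\pi^\ttt$, then $x\in L$, and we run the reduction on a fixed system with distinct endpoints and trivial tests.
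Distinct proofs give distinct covers, since every variable lies in some scope.)

\paragraph{Correctness.}
Theorem~\ref{thm:gap} follows from \eqref{eq:size} and the next two lemmas.

\begin{lemma}[Completeness]
If $x\in L$, then $\opt\le k+1$.
\end{lemma}

\begin{proof}
It is enough to join $f_\pi$ to $f_{\pi'}$ when $\pi$ and $\pi'=\pi\oplus e_i$ are both valid.
For each $v$, the set $\lambda_v=\{\Phi(\pi)|_{J_v},\Phi(\pi')|_{J_v}\}$ is a label, by the additivity of $\Phi$.
\begin{framed}
\noindent\textbf{Reconfiguration from $f_\pi$ to $f_{\pi'}$.}
\begin{enumerate}
\item For each $v$ with $|\lambda_v|=2$ in turn, insert $\lambda_v$ and then delete $\{\Phi(\pi)|_{J_v}\}$.
\item For each $v$ with $|\lambda_v|=2$ in turn, insert $\{\Phi(\pi')|_{J_v}\}$ and then delete $\lambda_v$.
\end{enumerate}
\end{framed}
\noindent
The size never exceeds $k+1$.
During the first pass $\pi$ fits a label at every vertex, and during the second pass $\pi'$ does.
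By Claim~\ref{clm:gadget}(a), all the intermediate families are covers.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $x\notin L$, then $\opt>2k-K$.
\end{lemma}

For a cover $f$, let $\solo(f)=\{v : |f(v)|=1\}$ be its set of \emph{solo} vertices.
A proof \emph{fits} a solo vertex if it fits the label of that vertex.
A solo vertex $v$ \emph{pins} bit $i$ to $b$ if $x_i\in J_v$ and every member of its label gives $x_i$ the value $b$.
For $X\subseteq\solo(f)$, let $\cube_f(X)$ be the set of proofs that respect all bits pinned by vertices of $X$.
This set depends only on the labels held by $X$, and it can only shrink when $X$ grows.
It contains every proof that fits all of $X$.

The proof of Lemma~\ref{lem:sound} rests on three claims.

\begin{claim}[Fingerprints]\label{clm:finger}
If $\Delta(\pi,\pi')\ge2$, then at most $\gamma$ vertices have a label that both $\pi$ and $\pi'$ fit.
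\end{claim}

\begin{claim}[Many solo vertices]\label{clm:dense}
Let $f$ be a cover, and let $X\subseteq\solo(f)$ with $|X|\ge\theta$.
Then $\cube_f(X)$ is a nonempty subcube of $\zo^n$, and all its members are passable.
\end{claim}

\begin{claim}[Few solo vertices]\label{clm:sparse}
Let $f$ be a cover with $\|f\|\le2k-K$ and $|\solo(f)|<3\theta$.
Then $|\solo(f)|\ge K$.
Moreover, there is a set $P_f$, consisting of one valid proof or of two valid proofs at distance $1$, such that all but at most $16\gamma$ solo vertices are fitted by a member of $P_f$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Suppose that some reconfiguration sequence from $\cC^\sss$ to $\cC^\ttt$ has peak at most $2k-K$.
Call two proofs \emph{linked} if a path of passable proofs joins them.
We show that $\pi^\sss$ and $\pi^\ttt$ are linked, which implies $x\in L$.

Call a cover $f$ in the sequence \emph{dense} if $|\solo(f)|\ge3\theta$, and \emph{sparse} otherwise.
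We attach a passable proof $\pi_f$ to each cover.
\begin{itemize}
\item If $f$ is dense, let $\pi_f$ be any member of $\cube_f(\solo(f))$.
The two endpoints are dense, and for them we choose $\pi^\sss$ and $\pi^\ttt$.
\item If $f$ is sparse, let $\pi_f$ be a member of $P_f$ that fits at least $(|\solo(f)|-16\gamma)/2$ solo vertices.
\end{itemize}
Let $f$ and $g$ be consecutive covers.
They agree at all vertices except possibly one, say $v^\star$.
It suffices to show that $\pi_f$ and $\pi_g$ are linked.

\emph{Case 1: both are dense.}
The set $X=\solo(f)\setminus\{v^\star\}$ has at least $\theta$ vertices, which are solo with the same labels in $f$ and $g$.
Both $\pi_f$ and $\pi_g$ lie in $\cube_f(X)=\cube_g(X)$.
A subcube is connected, so they are linked by Claim~\ref{clm:dense}.

\emph{Case 2: one of them, say $f$, is sparse and the other is dense.}
Then $|\solo(f)|\ge3\theta-1$.
Let $X$ be the set of vertices in $\solo(f)\setminus\{v^\star\}$ that $\pi_f$ fits.
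By \eqref{eq:par},
\[
|X|\ge\frac{3\theta-1-16\gamma}{2}-1\ge\theta .
\]
Again both proofs lie in $\cube_f(X)=\cube_g(X)$, and so they are linked.

\emph{Case 3: both are sparse.}
By \eqref{eq:par}, the proof $\pi_g$ fits at least $(K-16\gamma)/2-1>18\gamma$ vertices of $\solo(g)\setminus\{v^\star\}$.
These vertices are solo with the same labels in $f$.
More than $2\gamma$ of them are fitted by members of $P_f$, so more than $\gamma$ are fitted by a single $\pi\in P_f$.
Claim~\ref{clm:finger} gives $\Delta(\pi_g,\pi)\le1$.
Hence $(\pi_g,\pi,\pi_f)$ is a path of valid proofs.
\end{proof}

\subsection{Decoding Small Covers}\label{sec:dec}

We now prove the three claims.

\begin{proof}[Proof of Claim~\ref{clm:finger}]
Suppose that $\pi$ and $\pi'$ fit a common label of $v=(z_1,\dots,z_h)$.
Then $\Phi(\pi\oplus\pi'\oplus e_i)$ vanishes on $J_v$ for some $0\le i\le n$.
In particular, $z_1,\dots,z_h$ are all roots of $p_{\pi\oplus\pi'\oplus e_i}$.
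This polynomial has degree less than $n$, and it is nonzero because $\Delta(\pi,\pi')\ge2$.
So there are at most $(n+1)(n-1)^h\le\gamma$ such vertices.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:dense}]
By Claim~\ref{clm:gadget}(b) for the checks (C1), no two solo vertices pin a bit to different values.
Thus $\cube_f(X)$ is a nonempty subcube.

Let $\pi\in\cube_f(X)$ and $v\in X$.
The members of the label of $v$ differ on at most one of the variables $x_i$, and there they take the values $0$ and $1$.
So one member agrees with $\pi$ on all the variables $x_i\in J_v$.
That member satisfies the tests in $\cT(v)$, and therefore so does $\pi$.
By Claim~\ref{clm:exp}(b), $\pi$ passes at least $\mu/2$ tests.
\end{proof}

For Claim~\ref{clm:sparse}, call a block \emph{clean} if each of its vertices holds at most two labels.
A clean block yields a short list of proofs.

\begin{claim}\label{clm:list}
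Let $f$ be a cover, and let $u$ be a solo vertex such that $\Gamma(u)$ contains a clean block.
Then there is a set $\cL_u$ of at most four valid proofs such that, for every solo vertex $v$, some member of $\cL_u$ fits both $u$ and $v$.
\end{claim}

\begin{proof}
Fix a clean block $B\in\Gamma(u)$.
For $S\subseteq\cX$ with $|S|\le t$, define
\[
\Lambda_B(S)=\bigl\{a\in\F^S : a|_{S'}\in\Omega_f(w(B,S'))|_{S'}\text{ for all }S'\subseteq S\bigr\}.
\]
These lists are closed under restriction.
Taking $S'=S$ shows that $|\Lambda_B(S)|\le4$.
Let $\cL_u$ be the set of valid proofs $\pi$ such that $\Phi(\pi)|_S\in\Lambda_B(S)$ for all $S$ with $|S|\le q$.
Any five distinct proofs remain distinct on some set of at most $4\le q$ bits, so $|\cL_u|\le4$.

Now fix a solo vertex $v$.
Let $\Lambda(S)$ consist of the members of $\Lambda_B(S)$ that are compatible with both $u$ and $v$.
These lists are also closed under restriction and have at most four members.
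They are nonempty by Claim~\ref{clm:gadget}(b), applied to the check (C2) given by $u$, $v$, $B$, and $S$.
Lemma~\ref{lem:global} therefore gives $\phi\in\F^{\cX}$ with $\phi|_S\in\Lambda(S)$ whenever $|S|\le q$.

Consider a local constraint, and let $S$ be its set of variables.
Then $\phi|_S$ is the restriction of a member of a label of $w(B,S)$.
The scope of that vertex contains $S$, so $\phi$ satisfies the constraint.
It follows that $\phi=\Phi(\pi)$ for a valid proof $\pi$, and that $\pi\in\cL_u$.

Suppose that $\pi$ does not fit $u$.
For each of the at most two members of the label of $u$, choose a variable of $J_u$ on which it differs from $\phi$.
For the set $S$ of chosen variables, $\phi|_S$ is not compatible with $u$, which is a contradiction.
The same argument shows that $\pi$ fits $v$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:sparse}]
Let $H$ be the set of vertices that hold at least three labels.
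Every vertex holds a label, so $2k-K\ge\|f\|\ge2k-|\solo(f)|+|H|$.
That is,
\begin{equation}\label{eq:count}
|\solo(f)|\ge|H|+K .
\end{equation}
Call a solo vertex $u$ an \emph{anchor} if $\Gamma(u)$ contains a clean block.
Let $X$ be the set of solo vertices that are not anchors.
Since $|X|<3\theta$, Claim~\ref{clm:exp}(a) shows that $\bigcup_{u\in X}\Gamma(u)$ has at least $|X|$ blocks.
Each of them contains a vertex of $H$, so $|X|\le|H|$.
By \eqref{eq:count}, there are at least $K$ anchors.

Call a proof \emph{popular} if it fits more than $4\gamma$ solo vertices.
Fix any anchor $u_0$.
By Claim~\ref{clm:list}, every solo vertex is fitted by one of the at most four members of $\cL_{u_0}$.
A popular proof therefore fits more than $\gamma$ solo vertices in common with some member of $\cL_{u_0}$.
By Claim~\ref{clm:finger}, it lies within distance $1$ of that member.
So there are at most $4(n+1)$ popular proofs.

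Call a solo vertex \emph{ambiguous} if it is fitted by two popular proofs at distance at least $2$.
By Claim~\ref{clm:finger} and \eqref{eq:par}, the number of ambiguous vertices is at most
\[
\binom{4(n+1)}{2}\gamma\le32\,n^2\gamma<K .
\]
Hence some anchor $u$ is not ambiguous.
Let $P_f$ be the set of popular members of $\cL_u$ that fit $u$.
These proofs are valid and pairwise within distance $1$.
The hypercube has no triangle, so $|P_f|\le2$.

By Claim~\ref{clm:list}, every solo vertex is fitted by a member of $\cL_u$ that also fits $u$.
The members that are not popular account for at most $4\cdot4\gamma$ solo vertices, and $P_f$ accounts for the rest.
Finally, $P_f$ is nonempty because $|\solo(f)|\ge K>16\gamma$.
\end{proof}

\section{Applications}

We now turn the additive gap of Theorem~\ref{thm:gap} into approximation factors.

\subsection{PSPACE-hardness of Approximation for Set Cover Reconfiguration}

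\begin{theorem}\label{thm:ratio}
For every constant $\epsilon\in(0,\frac12)$, approximating \MSCR{} within a factor of $2-(N+m)^{-1/2+\epsilon}$ is $\PSPACE$-hard.
The same therefore holds for the smaller factors $2-N^{-1/2+\epsilon}$ and $2-m^{-1/2+\epsilon}$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:gap} with $\delta=\epsilon/2$ in place of $\epsilon$.
Since $k^\delta\ge3$, the ratio between the two thresholds is
\[
\frac{2k-k^\delta}{k+1}=2-\frac{k^\delta+2}{k+1}\ge2-3k^{\delta-1}\ge2-k^{2\delta-1}.
\]
We have $N+m\le k^{2+\delta}$ and $(\frac12-2\delta)(2+\delta)\le1-2\delta$.
Hence $k^{2\delta-1}\le(N+m)^{-1/2+2\delta}$, as required.
\end{proof}

\subsection{PSPACE-hardness of Approximation for Dominating Set Reconfiguration}\label{sec:dom}

\begin{proof}[Proof of Corollary~\ref{intro:dom}]
We use the standard split graph reduction (cf.\ \cite[Corollary~4.3]{Ohs24}).
Let $G$ have vertex set $\cF\cup\cU$.
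Make $\cF$ a clique, and join each set to its elements.
Every cover is a dominating set of $G$.

Conversely, fix for each element a set that contains it.
In a dominating set, replace each element by its fixed set.
The result is a cover of no larger size, and dominating sets that differ in one vertex give covers that differ in at most one set.
The two instances therefore have the same optimum.
As $G$ has $N+m$ vertices, Theorem~\ref{thm:ratio} applies.

The statement for hypergraphs is Theorem~\ref{thm:ratio} with the factor $2-m^{-1/2+\epsilon}$.
\end{proof}

\section{Optimality of the Parameters}

This section proves Theorems~\ref{intro:alg} and~\ref{intro:np}.
We write $\kappa=\opt$.
Note that $2\le\kappa\le m$, because the two given covers are nonempty and distinct.

\subsection{Approximation Algorithm}

\begin{theorem}\label{thm:alg}
A reconfiguration sequence of peak at most $\bigl(2-\frac1{\sqrt{2N}}\bigr)\opt$ can be computed in deterministic polynomial time.
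In particular, this holds for \MDSR{} on $N$-vertex graphs.
\end{theorem}

The idea is to delete some sets of the first cover before inserting the last sets of the second.

\begin{framed}
\noindent\textbf{Approximation algorithm.}
\begin{enumerate}
\item Find inclusion-minimal covers $\cA\subseteq\cC^\sss$ and $\cB\subseteq\cC^\ttt$.
Put $a=|\cA\setminus\cB|$, $b=|\cB\setminus\cA|$, and $g=\lfloor ab/(2N)\rfloor$.
\item Form a bipartite multigraph between $\cA\setminus\cB$ and $\cB\setminus\cA$.
For each element not covered by $\cA\cap\cB$, add one edge between two sets that contain it.
\item Let $\cA_0$ consist of $g$ members of $\cA\setminus\cB$ of least degree.
Let $\cB_0$ consist of $g$ members of $\cB\setminus\cA$ that have no neighbor in $\cA_0$.
\item With $\mathcal D=\cA\cup\cB$, move one set at a time through
\[
\cC^\sss\supseteq\cA\subseteq\mathcal D\setminus\cB_0\supseteq\mathcal D\setminus(\cA_0\cup\cB_0)\subseteq\mathcal D\setminus\cA_0\supseteq\cB\subseteq\cC^\ttt .
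\]
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Each set of a minimal cover has a private element, so $a,b\le N$ and $g\le\min\{a,b\}/2$.
The graph has at most $N$ edges.
If $g>0$, the total degree of $\cA_0$ is thus at most $gN/a\le b/2$, and $\cB_0$ exists.
The family $\mathcal D\setminus(\cA_0\cup\cB_0)$ contains $\cA\cap\cB$ and an endpoint of every edge, so it is a cover.
The output is therefore a reconfiguration sequence, and its peak is at most $\max\{\kappa,|\mathcal D|-g\}$.

Next, $|\cA|\le\kappa-1$.
This is clear if $\cA\ne\cC^\sss$.
Otherwise $\cC^\sss$ is minimal, and every sequence must leave it by inserting a set.
Likewise $|\cB|\le\kappa-1$.

If $|\mathcal D|\le\frac32\kappa$, we are done, since $N\ge2$.
Otherwise $a,b>\kappa/2$, and so $g>\frac{\kappa^2}{8N}-1$.
By the AM--GM inequality,
\[
|\mathcal D|-g\le2\kappa-\Bigl(1+\frac{\kappa^2}{8N}\Bigr)\le2\kappa-\frac{\kappa}{\sqrt{2N}} .\qedhere
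\]
\end{proof}

\subsection{Short Reconfiguration Sequences}

\begin{theorem}\label{thm:short}
Every instance has reconfiguration sequences from $\cC^\sss$ to $\cC^\ttt$ with the following parameters:
\begin{enumerate}
\item[\textup{(a)}] peak at most $2\kappa-d$ and length $O(m^{d+1})$, for each integer $1\le d\le\kappa/2$;
\item[\textup{(b)}] peak at most $\bigl(2-\frac1{\sqrt{8m}}\bigr)\kappa$ and length $O(m^2)$;
\item[\textup{(c)}] peak at most $\bigl(2-\frac1{4r^2}\bigr)\kappa$ and length $O(r^2m)$, if each element lies in at most $r$ sets.
\end{enumerate}
In particular, approximation within the factors in \textup{(b)} and \textup{(c)} is in $\NP$.
\end{theorem}

\begin{proof}
Fix an integer $1\le d\le\kappa/2$.
Form a graph on the covers of size at most $\kappa$, joining two of them if their union has at most $2\kappa-d$ sets.
An optimal sequence is a walk in this graph, so there is a shortest path $\cC_0,\dots,\cC_\ell$ from $\cC^\sss$ to $\cC^\ttt$.
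Passing through the unions $\cC_i\cup\cC_{i+1}$ gives a reconfiguration sequence of peak at most $2\kappa-d$ and length $O(\ell m)$.

It remains to bound the number $p=\lfloor\ell/2\rfloor+1$ of even-indexed covers.
Assume that $p\ge2$.
These covers are pairwise nonadjacent.
So each has more than $\kappa-d\ge\kappa/2$ sets, and any two share fewer than $d$ sets.
Let $\deg(F)$ be the number of them that contain $F\in\cF$.
Summing the intersection sizes over ordered pairs gives
\begin{equation}\label{eq:deg}
\sum_{F\in\cF}\deg(F)^2\le p\kappa+p^2(d-1).
\end{equation}

(a) Each of the $p$ covers has at least $d$ sets, and no $d$ sets lie in two of them.
Hence $p\le m^d$.

(b) Take $d=\lfloor\kappa^2/(8m)\rfloor+1$, which is at most $\kappa/2$ because $2\le\kappa\le m$.
By Cauchy--Schwarz, the left side of \eqref{eq:deg} is at least $p^2\kappa^2/(4m)$.
Hence $p\le8m/\kappa$.
Also $d\ge\max\{1,\kappa^2/(8m)\}\ge\kappa/\sqrt{8m}$.

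(c) If some cover $\cC$ has at most $\kappa/2$ sets, pass through $\cC^\sss\cup\cC$, then $\cC$, then $\cC\cup\cC^\ttt$.
This has peak at most $\frac32\kappa$.
Otherwise take $d=\lfloor\kappa/(4r^2)\rfloor+1$, which lies between $\kappa/(4r^2)$ and $\kappa/2$.
Each element lies in at most $r$ sets and is covered by all $p$ covers.
So the sets with $\deg(F)\ge p/r$ form a cover, and there are more than $\kappa/2$ of them.
The left side of \eqref{eq:deg} is then at least $p^2\kappa/(2r^2)$, whence $p\le4r^2$.
\end{proof}

\subsection{NP-completeness for a Constant Additive Term}

\begin{theorem}\label{thm:npc}
For integers $d\ge1$, \Gap{d} \SCR{} can be decided in nondeterministic time $m^{O(d)}\poly(N)$.
It is $\NP$-complete for every constant $d$.
\end{theorem}

\begin{proof}
Suppose that $\kappa\le k+1$.
If $k\ge2d+4$, then Theorem~\ref{thm:short}(a) with $d+2$ in place of $d$ gives a sequence of peak at most $2k-d$ and length $m^{O(d)}$.
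If $k<2d+4$, an optimal sequence without repetitions has length at most $(m+1)^{k+1}=m^{O(d)}$.
In both cases the sequence serves as a certificate.

For hardness, we use the following fact \cite{BGLR93,DS14}: given a set system $(\cU_0,\cF_0)$ and an integer $k$, it is $\NP$-hard to tell whether some cover has at most $k$ sets or every cover has at least $2k$ sets.
By taking disjoint copies, we may assume that $k>d$.

The new universe consists of the \emph{slots} $v\in[k]$ and the triples $(u,v,e)\in[k]^2\times\cU_0$.
There is a set $F_{w,b,P}$ for each slot $w$, each \emph{color} $b\in\zo$, and each $P\in\cF_0\cup\{\emptyset\}$.
It contains the slot $w$ and no other slot.
It contains the triple $(u,v,e)$ if and only if
\[
e\in P,\qquad\text{or}\qquad(w,b)=(u,1),\qquad\text{or}\qquad(w,b)=(v,0).
\]
Let $\cC^\sss=\{F_{w,0,\emptyset} : w\in[k]\}$ and $\cC^\ttt=\{F_{w,1,\emptyset} : w\in[k]\}$.

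For completeness, let $P_1,\dots,P_k\in\cF_0$ cover $\cU_0$, with repetitions allowed.
Make three passes over the slots, performing the exchanges
\[
F_{w,0,\emptyset}\to F_{w,0,P_w}\to F_{w,1,P_w}\to F_{w,1,\emptyset},
\]
and always inserting before deleting.
During the first pass every slot holds a set of color $0$.
During the second, all of $P_1,\dots,P_k$ are present.
During the third, every slot holds a set of color $1$.
Each of these conditions covers all triples, so $\opt\le k+1$.

For soundness, suppose that covering $\cU_0$ takes at least $2k$ sets.
Consider a cover of the new universe with fewer than $2k$ sets.
Every slot holds at least one set, and we call it \emph{pure} if all the sets it holds have the same color.
Some slot holds only one set, so a pure slot exists.
Suppose that $u$ is pure of color $0$ and $v$ is pure of color $1$.
Then every triple $(u,v,e)$ is covered through the condition $e\in P$, which gives a cover of $\cU_0$ with fewer than $2k$ sets.
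This is impossible, so all pure slots have the same color.

If one such cover contains another, each pure slot of the larger is pure, with the same color, in the smaller.
The common color is thus invariant along any sequence of peak less than $2k$.
It is $0$ for $\cC^\sss$ and $1$ for $\cC^\ttt$.
Hence $\opt\ge2k>2k-d$.
\end{proof}

\begin{thebibliography}{GKMRW25}

\bibitem[AFWZ95]{AFWZ95}
N.~Alon, U.~Feige, A.~Wigderson, and D.~Zuckerman.
Derandomized graph products.
\emph{Comput.\ Complex.}, 5:60--75, 1995.

\bibitem[ASSW20]{ASSW20}
M.~Axenovich, J.-S.~Sereni, R.~Snyder, and L.~Weber.
Bipartite independence number in graphs with bounded maximum degree.
arXiv:2002.10930, 2020.

\bibitem[BGLR93]{BGLR93}
M.~Bellare, S.~Goldwasser, C.~Lund, and A.~Russell.
Efficient probabilistically checkable proofs and applications to approximation.
In \emph{STOC}, 1993.

\bibitem[BK22]{BK22}
L.~Barto and M.~Kozik.
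Combinatorial gap theorem and reductions between promise CSPs.
In \emph{SODA}, 2022. arXiv:2107.09423.

\bibitem[DS14]{DS14}
I.~Dinur and D.~Steurer.
Analytical approach to parallel repetition.
In \emph{STOC}, 2014.

\bibitem[EMR20]{EMR20}
S.~Ehard, E.~Mohr, and D.~Rautenbach.
Biholes in balanced bipartite graphs.
arXiv:2004.03245, 2020.

\bibitem[FGLSS96]{FGLSS96}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy.
Interactive proofs and the hardness of approximating cliques.
\emph{J.~ACM}, 43(2):268--292, 1996.

\bibitem[GG81]{GG81}
O.~Gabber and Z.~Galil.
Explicit constructions of linear-sized superconcentrators.
\emph{J.~Comput.\ Syst.\ Sci.}, 22(3):407--420, 1981.

\bibitem[GKMRW25]{GKMRW25}
V.~Guruswami, Karthik C.~S., P.~Manurangsi, X.~Ren, and K.~Wu.
On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results.
arXiv:2312.17140, merged version, 2025.

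\bibitem[GRS24]{GRS24}
V.~Guruswami, X.~Ren, and S.~Sandeep.
Baby PIH: Parameterized inapproximability of Min CSP.
In \emph{CCC}, 2024.

\bibitem[Heu13]{vdH13}
J.~van den Heuvel.
The complexity of change.
In \emph{Surveys in Combinatorics}, 2013. arXiv:1312.2816.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson.
Expander graphs and their applications.
\emph{Bull.\ Amer.\ Math.\ Soc.}, 43(4):439--561, 2006.

\bibitem[HO24a]{HO24a}
S.~Hirahara and N.~Ohsaka.
Optimal PSPACE-hardness of approximating set cover reconfiguration.
In \emph{ICALP}, 85:1--85:18, 2024.
Theorem numbers refer to arXiv:2402.12645.

\bibitem[HO24b]{HO24b}
S.~Hirahara and N.~Ohsaka.
Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems.
In \emph{STOC}, 2024.

\bibitem[HO26]{HO26}
S.~Hirahara and N.~Ohsaka.
Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration.
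arXiv:2607.28099, 2026.

\bibitem[HOST26]{HOST26}
H.~P.~Hoang, N.~Ohsaka, R.~Saito, and Y.~Tamura.
On (in)approximability of MaxMin independent set reconfiguration.
In \emph{ICALP}, 2026. arXiv:2604.26714.

\bibitem[IDH$^+$11]{IDH11}
T.~Ito, E.~D.~Demaine, N.~J.~A.~Harvey, C.~H.~Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
\emph{Theor.\ Comput.\ Sci.}, 412:1054--1065, 2011.

\bibitem[LY94]{LY94}
C.~Lund and M.~Yannakakis.
On the hardness of approximating minimization problems.
\emph{J.~ACM}, 41(5):960--981, 1994.

\bibitem[Nis18]{Nis18}
N.~Nishimura.
Introduction to reconfiguration.
\emph{Algorithms}, 11(4):52, 2018.

\bibitem[Ohs23]{Ohs23}
N.~Ohsaka.
Gap preserving reductions between reconfiguration problems.
In \emph{STACS}, 2023.

\bibitem[Ohs24]{Ohs24}
N.~Ohsaka.
Gap amplification for reconfiguration problems.
In \emph{SODA}, 2024. arXiv:2310.14160.

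\end{thebibliography}

\end{document}
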